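\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ali}{{\bar\alpha}}
\newcommand{\bei}{{\bar\beta}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cp}[2]{\Delta_{#1,#2}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{$\pi$\nobreakdash}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{subsection}
\renewcommand{\theequation}{\thesubsection.\alph{equation}}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\begin{document}
\title[Integrals and traces for Hopf group-coalgebras]{Short proofs of the existence of integrals and traces for Hopf group-coalgebras}
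\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short self-contained proofs of Virelizier's two theorems on the existence of integrals and traces for Hopf
group-coalgebras. Integrals are obtained by extension from the neutral component. Traces are obtained from one
identity between the $R$-matrix and the coproduct of a two-sided integral. The additional hypotheses of the trace
theorem turn out to be unnecessary when no component is zero.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Given a group $\pi$, Turaev \cite{Tu} defined Hopf \p-coalgebras as a source of homotopy quantum field theories with
target $K(\pi,1)$. Virelizier \cite{Vi} developed their algebraic theory, with a view to invariants of flat bundles
over $3$-manifolds. His paper has two main theorems, one on integrals and one on traces. Our purpose is to derive both
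of them directly from the axioms, by much shorter arguments.

A Hopf \p-coalgebra is a family of algebras $H=\{H_\al\}_{\al\in\pi}$ with coproducts
$H_{\al\be}\to H_\al\ot H_\be$, a counit and an antipode $S$. Its neutral component $H_1$ is a Hopf algebra. A
\p-integral is a family of linear forms $\lambda_\al$ on the $H_\al$ which is invariant under the coproducts. If $H$ is
ribbon, then $\pi$ acts on $H$, and each $H_\al$ contains a distinguished element $G_\al$, the product of the twist
and the Drinfeld element. A \p-trace is a family of symmetric forms which is invariant under $S$ and under $\pi$.

The first theorem \cite[Theorem~3]{Vi} says that the right (or left) \p-integrals form a line when all the $H_\al$
are finite dimensional. The proof in \cite{Vi} builds a theory of rational graded modules and of Hopf \p-comodules.
Abd El-hafez, Delvaux and Van Daele \cite{ADV} gave a simpler one, which relies on the theory of multiplier Hopf
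algebras of discrete type \cite{VZ} and on the uniqueness of integrals on such algebras. A related theorem for Hopf
categories is obtained from Hopf modules in \cite{BFVV}. We show instead, in a few lines and for arbitrary $H$, that
every integral on $H_1$ extends uniquely to a \p-integral (Theorem~\ref{extension}). The formula for the extension is
the one which produces functionals on Galois objects, see \cite[Proposition~2.2]{DC} and \cite{Bi}. What remains is the
theorem of Larson and Sweedler \cite{LS} for $H_1$. We include a proof of it by a dimension count, so that no part of
the work is left to a reference.

The second theorem \cite[Theorem~7]{Vi} says that the forms $x\mapsto\lambda_\al(G_\al x)$ define a \p-trace when $H$
is finite dimensional, unimodular and ribbon, and satisfies one of four further conditions. The case $\pi=1$ goes
back to Hennings \cite{He}. These forms were later identified with modified traces \cite{BBG,Ha,FG}, and their
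existence in the ribbon case is quoted from \cite{Vi} in \cite{GHP}. The proof in \cite{Vi} passes through the
distinguished \p-grouplike element, Radford's formulas for integrals, the Yang--Baxter equation, the coproduct of the
Drinfeld elements, and an expression of the distinguished \p-grouplike element by means of the $R$-matrix. We need none
of these. We absorb the twist into the $R$-matrix, which removes the action of $\pi$ from the commutation relation
between the $R$-matrix and the coproduct, and we evaluate that relation on a two-sided integral. The outcome is
\[
\lambda_\al\big(S(y)\,G_\al\,x\big)=\lambda_{\al^{-1}}\big(G_{\al^{-1}}\,y\,S(x)\big)
\qquad\text{and}\qquad G_\al\,x=S^2(x)\,G_\al .
\]
Taking $y=1$ gives the invariance under $S$, and taking $y=S(z)$ gives the symmetry. The idea of evaluating the
commutation relation on an integral is Radford's \cite{Ra}, and it also occurs in the proofs of \cite[Theorem~6]{Vi} and
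\cite[Proposition~2.11]{BC}. The saving comes from using it at the start, in place of the rest of the theory. We also
find that the four further conditions can be dropped if all the $H_\al$ are non-zero. We are not aware of an earlier
statement of this fact, or of Theorem~\ref{extension}.

Section~\ref{s:basic} contains the definitions and two standard lemmas. Section~\ref{s:int} treats integrals. In
Section~\ref{s:ribbon} we combine the twist with the $R$-matrix, and Section~\ref{s:trace} treats traces. No proof below
uses an outside result on Hopf algebras or Hopf \p-coalgebras.

\section{Basic definitions}\label{s:basic}

We fix a group $\pi$ and a field $\kk$, and we write $\ali$ for $\al^{-1}$. Algebras are associative unital
$\kk$-algebras, possibly zero, and their homomorphisms preserve units. The flip of two tensor factors is denoted by
$\sigma$. All definitions are those of \cite{Tu,Vi}.

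\subsection{Hopf $\pi$-coalgebras}
A \emph{Hopf \p-coalgebra} $H$ consists of algebras $H_\al$, algebra homomorphisms
$\cp{\al}{\be}\colon H_{\al\be}\to H_\al\ot H_\be$ and $\epsilon\colon H_1\to\kk$, and linear maps
$S\colon H_\al\to H_\ali$, for $\al,\be\in\pi$, subject to
\begin{gather*}
(\cp{\al}{\be}\ot\id)\cp{\al\be}{\ga}=(\id\ot\cp{\be}{\ga})\cp{\al}{\be\ga},\qquad
(\id\ot\epsilon)\cp{\al}{1}=\id=(\epsilon\ot\id)\cp{1}{\al},\\
S(h_{(1,\ali)})\,h_{(2,\al)}=\epsilon(h)1_\al=h_{(1,\al)}\,S(h_{(2,\ali)})\qquad(h\in H_1).
\end{gather*}
The antipode $S$ is not assumed to be bijective. One calls $H$ \emph{finite dimensional} if every $H_\al$ is. The group
$\pi$ may be infinite.

\begin{notation}
Here $\cp{\al}{\be}(x)=x_{(1,\al)}\ot x_{(2,\be)}$, with a summation understood, and likewise for iterated coproducts.
Other tensors are also written without summation signs. The unit $1_\al$ of $H_\al$ is often shortened to $1$.
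\end{notation}

\begin{lemma}\label{antipode}
We have $S(1)=1$ and $S(xy)=S(y)S(x)$ for $x,y\in H_\al$. The set of $\al\in\pi$ with $H_\al\neq0$ is a subgroup of
$\pi$.
\end{lemma}
\begin{proof}
The antipode axiom for $h=1$ gives $S(1)=1$. Consider
\[
S(x_{(1,\al)}y_{(1,\al)})\;x_{(2,\ali)}\,y_{(2,\ali)}\;S(y_{(3,\al)})\,S(x_{(3,\al)}).
\]
The antipode axiom applied to the indices $1,2$ turns this into $S(y)S(x)$. Applied to the indices $2,3$, first for
$y$ and then for $x$, it turns it into $S(xy)$. The last claim follows from $\epsilon(1_1)=1$,
$\cp{\al}{\be}(1_{\al\be})=1_\al\ot1_\be$ and $S(1_\ali)=1_\al$.
\end{proof}

\subsection{Integrals in the neutral component}
An element $\Lambda\in H_1$ is a \emph{left} (resp.\ \emph{right}) \emph{integral in $H_1$} if
$h\Lambda=\epsilon(h)\Lambda$ (resp.\ $\Lambda h=\epsilon(h)\Lambda$) for all $h\in H_1$. When the two notions agree,
$H$ is called \emph{unimodular}. The following rules are well known; they appear in the proof of \cite[Theorem~6]{Vi}.

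\begin{lemma}\label{slide}
Let $\Lambda\in H_1$, $e=\cp{\al}{\ali}(\Lambda)$, $x\in H_\al$ and $y\in H_\ali$.
\begin{enumerate}
\item If $\Lambda$ is a left integral, then $(1\ot y)\,e=(S(y)\ot1)\,e$.
\item If $\Lambda$ is a right integral, then $e\,(x\ot1)=e\,(1\ot S(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the antipode axiom,
\[
1\ot y=\big(S(y_{(1,\ali)})\ot1\big)\,\cp{\al}{\ali}(y_{(2,1)}),\qquad
x\ot1=\cp{\al}{\ali}(x_{(1,1)})\,\big(1\ot S(x_{(2,\al)})\big).
\]
Multiply the first equality by $e$ on the right, and the second by $e$ on the left.
\end{proof}

\section{Existence and uniqueness of $\pi$-integrals}\label{s:int}

This section reduces the study of \p-integrals to the neutral component, and then settles that case.

\subsection{Extension from the neutral component}
A \emph{right \p-integral} for $H$ is a family $\lambda=(\lambda_\al)_{\al\in\pi}$ of linear forms
$\lambda_\al\in H_\al^*$ with
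\begin{equation}\label{defint}
\lambda_\al(x_{(1,\al)})\,x_{(2,\be)}=\lambda_{\al\be}(x)\,1_\be\qquad(\al,\be\in\pi,\ x\in H_{\al\be}).
\end{equation}
A \emph{left \p-integral} satisfies $x_{(1,\al)}\lambda_\be(x_{(2,\be)})=\lambda_{\al\be}(x)1_\al$ instead. For
$\pi=1$ we speak of right and left \emph{integrals on} a Hopf algebra.

\begin{theorem}\label{extension}
For any Hopf \p-coalgebra $H$, the map $\lambda\mapsto\lambda_1$ is an isomorphism from the space of right
\p-integrals for $H$ onto the space of right integrals on $H_1$.
\end{theorem}
\begin{proof}
Let $\mu$ be a right integral on $H_1$. By \eqref{defint}, an extension $\lambda$ of $\mu$ has to satisfy
\begin{equation}\label{formula}
\lambda_\al(x)\,1_\al=\mu(x_{(1,1)})\,x_{(2,\al)}\qquad(x\in H_\al),
\end{equation}
so there is at most one. Call $y$ the right-hand side of \eqref{formula}. Since $\mu$ is a right integral,
$\cp{1}{\al}(y)=1\ot y$, and therefore
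\[
y_{(1,\al)}\ot y_{(2,\ali)}\ot y_{(3,\al)}=1\ot1\ot y .
\]
Applying $a\ot b\ot c\mapsto a\ot S(b)c$ gives $y\ot1=1\ot y$, that is, $y\in\kk1_\al$. Thus \eqref{formula} defines
linear forms $\lambda_\al$ (zero if $H_\al=0$), and $\lambda_1=\mu$.

For $x\in H_{\al\be}$, apply $\cp{\al}{\be}$ to \eqref{formula} in degree $\al\be$, and then use \eqref{formula} in
degree $\al$:
\[
1_\al\ot\lambda_{\al\be}(x)1_\be=\mu(x_{(1,1)})\,x_{(2,\al)}\ot x_{(3,\be)}
=1_\al\ot\lambda_\al(x_{(1,\al)})\,x_{(2,\be)} .
\]
This is \eqref{defint} if $H_\al\ne0$. If $H_\al=0$, then $H_\be=0$ or $H_{\al\be}=0$ by Lemma~\ref{antipode}, and
\eqref{defint} is trivial.
\end{proof}

\subsection{The finite dimensional case}
The next lemma is due to Larson and Sweedler \cite{LS}. Its proof combines two familiar devices: the freeness of the
tensor product of a Hopf algebra with a module, and the construction of an integral on a Hopf algebra from an integral
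in it, as in \cite{VZ}.

\begin{lemma}\label{classical}
Let $A$ be a finite dimensional Hopf algebra. The left integrals in $A$ form a line $\kk\Lambda$, and
$\mu\mapsto\mu(\Lambda)$ is an isomorphism from the space of right integrals on $A$ onto $\kk$.
\end{lemma}
\begin{proof}
Let $J$ be the space of left integrals in $A$. Let $A$ act on $A^*$ by $(h\omega)(x)=\omega(S(h)x)$. The map
\[
\Phi\colon A\ot A^*\to A\ot A^*,\qquad a\ot\omega\mapsto a_{(1)}\ot a_{(2)}\omega,
\]
has the inverse $a\ot\omega\mapsto a_{(1)}\ot S(a_{(2)})\omega$, and it transforms left multiplication on the first
factor into the diagonal action. So the invariants of the diagonal action, namely the $f$ with
$h\cdot f=\epsilon(h)f$ for all $h$, form the space $\Phi(J\ot A^*)$.

On $A\ot A^*=\End_\kk(A)$ the diagonal action reads $(h\cdot f)(x)=h_{(1)}f(S(h_{(2)})x)$. Left $A$-linear maps are
clearly invariant. Conversely, an invariant $f$ is left $A$-linear, because
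$f(hx)=(h_{(1)}\cdot f)(h_{(2)}x)=hf(x)$. The left $A$-linear maps are the right multiplications, so
$\dim J\cdot\dim A=\dim A$, and $J$ is a line $\kk\Lambda$.

In particular $\id_A=\Phi(\Lambda\ot\omega)$ for some $\omega\in A^*$, that is,
$x=\Lambda_{(1)}\,\omega(S(\Lambda_{(2)})x)$ for all $x\in A$. Hence the map
\[
F\colon A^*\to A,\qquad F(\xi)=\xi(\Lambda_{(1)})\,\Lambda_{(2)},
\]
satisfies $\xi(x)=\omega(S(F(\xi))x)$. It is therefore injective, and so bijective. A right integral $\mu$ on $A$ has
$F(\mu)=\mu(\Lambda)1$, so it is determined by $\mu(\Lambda)$. Finally put $\mu=F^{-1}(1)$. Then
$\mu(\Lambda)=\epsilon(F(\mu))=1$, and for each $\xi\in A^*$,
\[
F\big((\mu\ot\xi)\Delta\big)=(\xi\ot\id)\Delta(F(\mu))=\xi(1)1=F(\xi(1)\mu).
\]
So $(\mu\ot\xi)\Delta=\xi(1)\mu$ for all $\xi$, which says that $\mu$ is a right integral.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{Vi}}]\label{integrals}
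If $H$ is a finite dimensional Hopf \p-coalgebra, then its right \p-integrals form a one-dimensional space, and so do
its left \p-integrals.
\end{theorem}
\begin{proof}
For right \p-integrals, combine Theorem~\ref{extension} and Lemma~\ref{classical}. Reading the axioms from right to
left shows that the algebras $(H_\ali)^{\rm op}$, with the coproducts $\sigma\cp{\bei}{\ali}$ and the same $\epsilon$
and $S$, form a Hopf \p-coalgebra. Its right \p-integrals are the families $(\lambda_\ali)_{\al\in\pi}$ with $\lambda$
a left \p-integral for $H$.
\end{proof}

Let $H$ be finite dimensional and let $\lambda$ be a non-zero right \p-integral. By Theorem~\ref{extension} and
Lemma~\ref{classical}, there is a left integral $\Lambda$ in $H_1$ with $\lambda_1(\Lambda)=1$. We put
$e_\al=\cp{\al}{\ali}(\Lambda)$. Then \eqref{defint} gives
\begin{equation}\label{norm}
(\lambda_\al\ot\id)(e_\al)=1_\ali .
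\end{equation}

\begin{corollary}[{\cite[Corollary~2]{Vi}}]\label{nondeg}
The antipode of $H$ is bijective, and each bilinear form $(z,x)\mapsto\lambda_\al(zx)$ on $H_\al$ is non-degenerate.
\end{corollary}
\begin{proof}
Lemma~\ref{slide}(a) and \eqref{norm} give $\lambda_\al(S(y)\Lambda_{(1,\al)})\,\Lambda_{(2,\ali)}=y$ for all
$y\in H_\ali$. So $S$ is injective in every degree. Hence $\dim H_\al=\dim H_\ali$ and $S$ is bijective. If
$\lambda_\al(zH_\al)=0$, the same formula with $S(y)=z$ gives $z=0$.
\end{proof}

\section{Ribbon Hopf $\pi$-coalgebras}\label{s:ribbon}

We now list the ribbon axioms and extract from them the one lemma needed for traces. Integrals and finiteness play no
role in this section.

\subsection{Crossing, $R$-matrix and twist}
A \emph{crossing} of $H$ is a family of algebra isomorphisms $\varphi_\be\colon H_\al\to H_{\be\al\bei}$ which preserve
the coproducts and the counit, and satisfy $\varphi_\be\varphi_\ga=\varphi_{\be\ga}$. Thus $\varphi_1=\id$. Moreover
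$\varphi_\be S=S\varphi_\be$, as one sees by applying the antipode axiom in two ways to
$\varphi_\be(S(x_{(1,\al)}))\,\varphi_\be(x_{(2,\ali)})\,S(\varphi_\be(x_{(3,\al)}))$.

An \emph{$R$-matrix} is a family of invertible elements $R_{\al,\be}\in H_\al\ot H_\be$ with
\begin{align}
R_{\al,\be}\,\cp{\al}{\be}(x)&=\big(\sigma(\varphi_\ali\ot\id)\cp{\al\be\ali}{\al}(x)\big)\,R_{\al,\be}
\qquad(x\in H_{\al\be}),\label{R1}\\
(\id\ot\cp{\be}{\ga})(R_{\al,\be\ga})&=(R_{\al,\ga})_{13}\,(R_{\al,\be})_{12},\label{R2}\\
(\cp{\al}{\be}\ot\id)(R_{\al\be,\ga})&=\big((\id\ot\varphi_\bei)(R_{\al,\be\ga\bei})\big)_{13}\,(R_{\be,\ga})_{23},
\label{R3}
\end{align}
and $(\varphi_\be\ot\varphi_\be)(R_{\al,\ga})=R_{\be\al\bei,\be\ga\bei}$. The subscripts give the positions in
$H_\al\ot H_\be\ot H_\ga$, the remaining position being filled by a unit.

A \emph{twist} is a family of invertible elements $\theta_\al\in H_\al$ with
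\begin{equation}\label{twist}
\varphi_\al(x)=\theta_\al^{-1}x\,\theta_\al\quad(x\in H_\al),\qquad S(\theta_\al)=\theta_\ali,\qquad
\varphi_\be(\theta_\al)=\theta_{\be\al\bei},
\end{equation}
which also satisfies a formula for $\cp{\al}{\be}(\theta_{\al\be})$, see \cite[\S6.4]{Vi}. We shall not use that
formula. A Hopf \p-coalgebra with a crossing, an $R$-matrix and a twist is called \emph{ribbon}. Writing
$R_{\al,\ali}=a\ot b$, one defines the Drinfeld element $u_\al$ and the element $G_\al$ of $H_\al$ by
\[
u_\al=S(\varphi_\al(b))\,a,\qquad G_\al=\theta_\al u_\al .
\]

\subsection{Absorbing the twist}
For $H$ ribbon and $\al\in\pi$, consider the invertible element
\[
Q_\al=(1\ot\theta_\ali)\,R_{\al,\ali}\in H_\al\ot H_\ali .
\]

\begin{lemma}\label{Q}
Write $Q_\al=p\ot q$. Then
\begin{enumerate}
\item $Q_\al\,\cp{\al}{\ali}(h)=\big(\sigma\cp{\ali}{\al}(h)\big)\,Q_\al$ for all $h\in H_1$;
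\item $S(q)\,p=G_\al$;
\item $p\,S(q)=S(G_\ali)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \eqref{R1} for $\be=\ali$, since $\varphi_\ali(y)=\theta_\ali^{-1}y\,\theta_\ali$ on $H_\ali$. This formula
also gives $\theta_\ali b=\varphi_\al(b)\theta_\ali$, so that
\[
S(q)\,p=S\big(\varphi_\al(b)\theta_\ali\big)\,a=\theta_\al\,S(\varphi_\al(b))\,a=G_\al ,
\]
which is Part (b).

For Part (c) we follow Drinfeld's proof \cite{Dr} of $(S\ot S)(R)=R$. Apply $\epsilon$ to two factors in \eqref{R2}
with indices $(\al,1,1)$ and in \eqref{R3} with indices $(1,1,\al)$. We find that the invertible elements
$(\id\ot\epsilon)(R_{\al,1})$ and $(\epsilon\ot\id)(R_{1,\al})$ are idempotent, so both are equal to $1$. Next, apply
$x\ot y\ot z\mapsto S(x)y\ot z$ to \eqref{R3} with indices $(\ali,\al,\al)$. This gives
\[
1\ot1=(S\ot\varphi_\ali)(R_{\ali,\al})\;R_{\al,\al}.
\]
Axiom \eqref{R2} with indices $(\al,\ali,\al)$ can be written
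$(R_{\al,\al}^{-1})_{13}\,(\id\ot\cp{\ali}{\al})(R_{\al,1})=R_{\al,\ali}\ot1$. Applying
$x\ot y\ot z\mapsto x\ot yS(z)$ to it gives
\[
(\id\ot S)(R_{\al,\al}^{-1})=R_{\al,\ali}.
\]
Together, the last two displays say that $(S\ot S\varphi_\ali)(R_{\ali,\al})=R_{\al,\ali}$. By \eqref{twist} we have
$Q_\ali=(\id\ot\varphi_\ali)(R_{\ali,\al})\,(1\ot\theta_\al)$, and hence $(S\ot S)(Q_\ali)=Q_\al$. If
$Q_\ali=p'\ot q'$, it follows from Part (b) that $p\,S(q)=S(p')\,S^2(q')=S(S(q')p')=S(G_\ali)$.
\end{proof}

\section{Existence of $\pi$-traces}\label{s:trace}

In this last section we evaluate Lemma~\ref{Q}(a) on a two-sided integral and read off the trace theorem.

\subsection{The main identity}

\begin{lemma}\label{key}
Let $H$ be a finite dimensional unimodular ribbon Hopf \p-coalgebra with a non-zero right \p-integral $\lambda$. For
$x\in H_\al$ and $y\in H_\ali$,
\begin{enumerate}
\item $\lambda_\al\big(S(y)\,G_\al\,x\big)=\lambda_\ali\big(G_\ali\,y\,S(x)\big)$;
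\item $G_\al\,x=S^2(x)\,G_\al$;
\item $G_\al$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
The left integral $\Lambda$ with $\lambda_1(\Lambda)=1$ is now also a right integral. Consider the elements $e=e_\al$
and $e'=\sigma(e_\ali)$ of $H_\al\ot H_\ali$. Lemma~\ref{slide}(b) and \eqref{norm}, in degree $\ali$, become
\begin{equation}\label{eprime}
e'\,(1\ot y)=e'\,(S(y)\ot1),\qquad(\id\ot\lambda_\ali)(e')=1_\al .
\end{equation}
Lemma~\ref{Q}(a) for $h=\Lambda$ says that $Q_\al e=e'Q_\al$. Call this element $X$. Lemma~\ref{slide}(a) gives
$Q_\al e=(pS(q)\ot1)\,e$, and \eqref{eprime} gives $e'Q_\al=e'\,(S(q)p\ot1)$. By Lemma~\ref{Q}(b) and (c), we obtain
\begin{equation}\label{main}
X=\big(S(G_\ali)\ot1\big)\,e=e'\,(G_\al\ot1).
\end{equation}

To prove Part (a), compute $(S(y)\ot1)\,X\,(x\ot1)$ from both expressions in \eqref{main}, using Lemma~\ref{slide} for
the first:
\[
(1\ot G_\ali\,y)\;e\;(1\ot S(x))=(S(y)\ot1)\;e'\,(G_\al\,x\ot1).
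\]
Now apply $\lambda_\al\ot\lambda_\ali$. By \eqref{norm} the left-hand side becomes $\lambda_\ali(G_\ali\,y\,S(x))$, and
by \eqref{eprime} the right-hand side becomes $\lambda_\al(S(y)\,G_\al\,x)$.

Since $X=Q_\al e$, Lemma~\ref{slide}(b) gives $X(x\ot1)=X(1\ot S(x))$. With \eqref{main} and \eqref{eprime}, this reads
\[
e'\,(G_\al\,x\ot1)=e'\,(1\ot S(x))\,(G_\al\ot1)=e'\,\big(S^2(x)\,G_\al\ot1\big),
\]
and applying $\id\ot\lambda_\ali$ yields Part (b).

If $G_\al x=0$, then $Q_\al\,e\,(1\ot S(x))=X(x\ot1)=0$. As $Q_\al$ is invertible, \eqref{norm} gives $S(x)=0$, so
$x=0$ by Corollary~\ref{nondeg}. Part (c) follows because $H_\al$ is finite dimensional.
\end{proof}

\subsection{$\pi$-traces}
A family of linear forms $\tr_\al\in H_\al^*$ is a \emph{\p-trace} if, for all $\al,\be\in\pi$ and $x,z\in H_\al$,
\[
\tr_\al(zx)=\tr_\al(xz),\qquad\tr_\ali(S(x))=\tr_\al(x),\qquad\tr_{\be\al\bei}(\varphi_\be(x))=\tr_\al(x).
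\]
As in \cite[\S5]{Vi}, $H$ is \emph{semisimple} if all the algebras $H_\al$ are. It is \emph{cosemisimple} if each of its
\p-subcomodules has a complementary \p-subcomodule, where a \p-subcomodule is a family of subspaces
$N_\al\subset H_\al$ with $\cp{\al}{\be}(N_{\al\be})\subset N_\al\ot H_\be$.

Cases (a)--(d) of the following theorem make up \cite[Theorem~7]{Vi}.

\begin{theorem}\label{traces}
Let $H$ be a finite dimensional unimodular ribbon Hopf \p-coalgebra and let $\lambda$ be a right \p-integral for $H$.
The forms $\tr_\al(x)=\lambda_\al(G_\al x)$ are always symmetric and invariant under $S$, and they are non-degenerate if
$\lambda\ne0$. They define a \p-trace in each of the following cases:
\begin{enumerate}
\item $H$ is semisimple;
\item $H$ is cosemisimple;
\item $\lambda_1(\theta_1)\neq0$;
\item every $\varphi_\be$ is the identity on $H_1$;
\item every $H_\al$ is non-zero.
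\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\lambda\ne0$. Lemma~\ref{key}(a) with $y=1$ is the invariance under $S$. Using Lemma~\ref{key}(b),
then Lemma~\ref{key}(a) with $y=S(z)$, and then this invariance, we get
\[
\tr_\al(zx)=\lambda_\al\big(S^2(z)\,G_\al\,x\big)=\tr_\ali\big(S(z)S(x)\big)=\tr_\ali\big(S(xz)\big)=\tr_\al(xz).
\]
The pairing $(z,x)\mapsto\tr_\al(zx)$ is non-degenerate by Corollary~\ref{nondeg} and Lemma~\ref{key}(c).

Fix $\be\in\pi$. Since $\varphi_\be$ preserves the coproducts, $(\lambda_{\be\al\bei}\varphi_\be)_{\al\in\pi}$ is a
right \p-integral. By Theorem~\ref{integrals} it equals $\chi(\be)\lambda$ for a scalar $\chi(\be)$. Since
$\varphi_\be$ preserves $R$ and $\theta$ and commutes with $S$, Lemma~\ref{Q}(b) shows that
$\varphi_\be(G_\al)=G_{\be\al\bei}$. Therefore
\begin{equation}\label{chi}
\tr_{\be\al\bei}\circ\,\varphi_\be=\chi(\be)\,\tr_\al ,
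\end{equation}
and it remains to see that $\chi(\be)=1$.

Suppose that $H_\be\neq0$. Then $\tr_\be$ is non-zero and symmetric, and $\varphi_\be$ is an inner automorphism of
$H_\be$ by \eqref{twist}. So \eqref{chi} with $\al=\be$ gives $\chi(\be)=1$. This settles Case (e).

In the other cases it is enough to find $w\in H_1$ with $\varphi_\be(w)=w$ and $\lambda_1(w)\ne0$, because
$\lambda_1\varphi_\be=\chi(\be)\lambda_1$. Take $w=\theta_1$ in Case (c) and $w=\Lambda$ in Case (d).

In Case (a), a left ideal of $H_1$ complementary to $\ker\epsilon$ is isomorphic to $H_1/\ker\epsilon$, so it is spanned
by a left integral $w$ with $\epsilon(w)=1$. By Lemma~\ref{classical} there is only one such integral, and it is a
non-zero multiple of $\Lambda$. Hence $\varphi_\be(w)=w$ and $\lambda_1(w)\neq0$.

In Case (b), let $N$ be a complement of the \p-subcomodule $\{\kk1_\al\}_{\al\in\pi}$. The form $\mu$ on
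$H_1=\kk1\oplus N_1$ with $\mu(1)=1$ and $\mu(N_1)=0$ is a right integral. By Lemma~\ref{classical} it is a multiple of
$\lambda_1$. So $\lambda_1(1)\neq0$, and we take $w=1$.
\end{proof}

\begin{remark}
When $\lambda\ne0$, Formula \eqref{chi} shows that $\tr$ is a \p-trace exactly when $\chi=1$. The proof shows that
$\chi(\be)\neq1$ can only occur if $H_\be=0$. The example below shows that it does occur, so that some hypothesis is
needed when zero components are allowed.
\end{remark}

\begin{example}
Let $\kk=\mathbb{Q}$ and $\pi=\mathbb{Q}^*$, and put $H_t=0$ for $t\neq1$. Let $H_1$ be the $8$-dimensional Hopf algebra
generated by $K,v_1,v_2$, with
\[
K^2=1,\quad Kv_i=-v_iK,\quad v_iv_j=-v_jv_i,\quad\Delta(K)=K\ot K,\quad\Delta(v_i)=v_i\ot1+K\ot v_i .
\]
Set $\varphi_t(K)=K$, $\varphi_t(v_i)=tv_i$, $\theta_1=1$ and $R_{1,1}=\frac12(1\ot1+1\ot K+K\ot1-K\ot K)$. Then $H$ is
ribbon. It is unimodular, with two-sided integral $\Lambda=(1+K)v_1v_2$. Since $\varphi_t(\Lambda)=t^2\Lambda$, we have
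$\chi(t)=t^2$.
\end{example}

\end{document}
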